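\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SP}{\textup{\textsf{\#P}}}
\newcommand{\DLE}{\textup{\textsc{\#D2LE}}}
\newcommand{\BR}{\textup{\textsc{\#Bruhat}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Inv}{Inv}

\title[Linear extensions in dimension two]
{Counting linear extensions in dimension two\\ via the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dittmer and Pak showed in 2018 that it is \SP-complete to count linear
extensions of \emph{posets of dimension two}, or equivalently, permutations
below a given one in the \emph{weak Bruhat order}. Their proof simulates
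Boolean circuits with gates found by a computer search. We give a short proof
by hand. For a $0/1$ matrix~$M$ and a prime~$p$, we write down a poset of
dimension two whose number of linear extensions is congruent modulo~$p$, up to
a known sign, to the permanent of~$M$.
\end{abstract}

\maketitle

\section{Introduction}

Given two rankings of the same objects, how many rankings respect every
comparison on which the two agree? The common comparisons form a poset of
\emph{dimension two}, and the rankings to be counted are its \emph{linear
extensions}. We thus arrive at the following problem.

\medskip

\noindent\hskip1.9cm {\large \DLE} (\emph{Linear extensions in dimension two})

\noindent\hskip1.9cm \textbf{Input:} A finite poset $P$ which is the
intersection of two linear orders.

\noindent\hskip1.9cm \textbf{Output:} The count $e(P)$ of its linear
extensions.

\medskip

\begin{thm}[Dittmer--Pak~\cite{DP1}]\label{t:dim2}
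\DLE\ is \SP-complete.
\end{thm}

As usual, completeness is with respect to polynomial time Turing reductions.
The theorem can also be phrased in terms of the \emph{weak Bruhat order}
on~$S_N$. In this order, $\tau\le\sigma$ if one can pass from $\sigma$ to
$\tau$ by repeatedly exchanging two adjacent entries which are in decreasing
order.

\medskip

\noindent\hskip1.9cm {\large \BR} (\emph{Lower intervals in the weak order})

\noindent\hskip1.9cm \textbf{Input:} An element $\sigma$ of $S_N$, in one-line
notation.

\noindent\hskip1.9cm \textbf{Output:} The size of the set
$\{\tau\in S_N : \tau\le\sigma\}$.

\medskip

\begin{thm}[Dittmer--Pak~\cite{DP1}]\label{t:bruhat}
\BR\ is \SP-complete.
\end{thm}

The proof in~\cite{DP1} converts a 3CNF formula into a circuit and then encodes
the circuit in a permutation. It uses three gates found by computer, each
certified by twelve polynomial conditions in five variables, and it needs a
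delicate lemma to make gates work side by side.

In this paper we reduce directly from the permanent. Every entry of the matrix
is represented by two parallel chains, and the value of the entry decides a
single order relation. The only arithmetic in the analysis is the residue of
$\binom{r+p-1}{p-1}$ modulo a prime~$p$, and the only hardness result we quote
is Valiant's theorem.

\begin{rem}
Several ingredients are borrowed. The plan of counting modulo many primes and
applying the Chinese Remainder Theorem is that of Brightwell and
Winkler~\cite{BW}, and appears earlier in~\cite{Val}. From~\cite[\S4]{DP1} we
take the chain of separators, the storage of a bit in the position of an
element relative to them, and the use of parallel chains of length
$-1$ modulo~$p$ to control how many elements fall between two separators.
Divisibility of $e(P)$ for disconnected posets is also exploited in the study
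of sign imbalance, see~\cite{Sou,Sta}. Our contribution is the arrangement in
Section~\ref{s:con}, which makes circuits unnecessary.
\end{rem}

\subsection*{Historical review}
For general posets, \SP-completeness of $e(P)$ was proved in~\cite{BW}. The
question for dimension two was raised by M\"ohring~\cite{Moh} and by Felsner
and Wernisch~\cite{FW}, and its relation to the weak order is explained
in~\cite{BjW,FW}. The preprint~\cite{DP1} answered this question, along with
those for posets of height two and for incidence posets. The latter two results
were published in~\cite{DP2}, and we do not revisit them. See~\cite{CP} for a
survey.

More recently, Arenas, Schild and Subercaseaux~\cite{ArSS} gave a new proof for
height two and settled the case of N-free posets. They quote
Theorem~\ref{t:dim2} from~\cite{DP1} to prove that counting peeling sequences
of planar point sets is hard. Loots~\cite{Loo} reduced the permanent of
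monotone $0/1$ matrices, whose hardness is a result of Liu and Meng~\cite{LM},
to counting linear extensions of semiorders. Since semiorders can have
dimension three, this statement does not contain Theorem~\ref{t:dim2}. We are
not aware of an earlier proof of that theorem other than the one
of Dittmer and Pak.

\subsection*{Paper structure}
Section~\ref{s:def} fixes the notation. In Section~\ref{s:setup} we state the
Main Lemma and deduce both theorems from it. In Section~\ref{s:con} we build
the poset and derive the Main Lemma from three short lemmas, which are checked
in Section~\ref{s:lemmas}. Section~\ref{s:fin} contains two final remarks.

\section{Basic definitions and notation}\label{s:def}

\subsection{Posets and words}
We write linear orders, and in particular linear extensions, as words with
distinct letters. If $L$ and $L'$ are two such words on the same letters, then
$P(L,L')$ is the poset in which $z\prec z'$ when $z$ precedes $z'$ in both
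words. A \emph{block} is a string of letters which appears consecutively, and
in the same order, in both words. Thus a block is a chain in $P(L,L')$. We
write $\overline{U}$ for the word~$U$ read backwards, with each block treated
as a single letter.

Let $C_r$ be the chain with $r$ elements. The \emph{linear sum} of a sequence
of posets puts each of them entirely below the next, and its number of linear
extensions is the product of theirs. For the \emph{disjoint sum} we have
\begin{equation}\label{eq:sum}
e(Q+R)\,=\,\binom{|Q|+|R|}{|R|}\,e(Q)\,e(R).
\end{equation}

\subsection{Other notation}
Let $[n]=\{1,\dots,n\}$. The \emph{permanent} of an $n\times n$ matrix
$M=(m_{ij})$ is $\per(M)=\sum_{\pi\in S_n}\prod_{j}m_{\pi(j),j}$. All
congruences are modulo a prime~$p$. For every integer $r\ge0$,
\begin{equation}\label{eq:binom}
\binom{r+p-1}{p-1}\,=\,\frac{(r+1)\cdots(r+p-1)}{(p-1)!}\,\equiv\,
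\begin{cases}1&\text{if } p\mid r,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{The setup}\label{s:setup}

\subsection{From posets to the weak order}
The following observation is well known, see~\cite{BjW,FW}.

\begin{lemma}\label{l:bruhat}
Rename the letters so that $L=1\,2\cdots N$, and let $\sigma\in S_N$ be the
word~$L'$. Then the linear extensions of $P(L,L')$ are exactly the permutations
$\tau\le\sigma$.
\end{lemma}

\begin{proof}
Let $\Inv(\tau)$ be the set of pairs $a<b$ such that $b$ precedes $a$
in~$\tau$. The relations of $P(L,L')$ are the pairs $a<b$ outside
$\Inv(\sigma)$. Hence $\tau$ is a linear extension if and only if
$\Inv(\tau)\subseteq\Inv(\sigma)$. This is the standard criterion for
$\tau\le\sigma$, see~\cite[Prop.~3.1.3]{BB}.
\end{proof}

\subsection{Permanents modulo primes}
Valiant~\cite{Val} proved that computing the permanent of a $0/1$ matrix is
\SP-complete. We may assume that the size of the matrix is odd, since appending
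a diagonal block~$(1)$ does not change the permanent.

\begin{mainlem}\label{l:main}
Let $M$ be an $n\times n$ matrix with entries in $\{0,1\}$, where $n$ is odd,
and let $p$ be a prime. In time polynomial in $n$ and~$p$, one can construct
words $L$ and $L'$ on $n^2p^2+np-1$ letters, such that $P=P(L,L')$ satisfies
\[
e(P)\,\equiv\,(-1)^{n(n+1)/2}\,\per(M) \pmod p.
\]
\end{mainlem}

\begin{proof}[Proof of Theorems~\ref{t:dim2} and~\ref{t:bruhat}]
Both problems count linear extensions, which can be recognized in polynomial
time, so both are in~\SP. For hardness, apply the Main Lemma with each of the
first $n$ primes. By Chebyshev's bound these primes are $O(n\log n)$, so this
takes polynomial time. By Lemma~\ref{l:bruhat}, an oracle for either problem
now gives $\per(M)$ modulo each of them. The product of the primes is at least
$(n+1)!$, while $0\le\per(M)\le n!$. Hence the Chinese Remainder Theorem
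recovers $\per(M)$.
\end{proof}

\section{The construction}\label{s:con}

The idea is shown in Figure~\ref{f:snake}. Each column of the matrix has $n$
cells and $n+1$ tokens. Modulo~$p$, each token will have to move to an adjacent
cell, and each cell will need a token. So exactly one cell in every column gets
two tokens. One more chain per row ensures that every row gets $n+1$ tokens.
The cells with two tokens then form a permutation matrix.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[x=2.6cm,y=-1.35cm]
\draw[very thick,gray,rounded corners]
  (1,1)--(3.55,1)--(3.55,2)--(0.45,2)--(0.45,3)--(3,3);
\foreach \j in {1,2,3}{
  \draw (\j,0.5)--(\j,3.5);
  \foreach \i in {0,1,2,3}{
    \filldraw[fill=white] (\j,\i+0.5) circle (2.5pt);
    \node[right=1pt] at (\j,\i+0.5) {\small $x_{\i\j}$};}}
\foreach \i in {1,2,3}{
  \foreach \j in {1.5,2.5}{\fill (\j,\i) circle (2.5pt);}
  \foreach \j in {1,2,3}{\node[draw,fill=white] at (\j,\i) {\small $(\i,\j)$};}}
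\fill (3.55,1.5) circle (2.5pt); \node[right=1pt] at (3.55,1.5) {$s_1$};
\fill (0.45,2.5) circle (2.5pt); \node[left=1pt] at (0.45,2.5) {$s_2$};
\end{tikzpicture}
\caption{Cells, tokens (white) and separators (black) for $n=3$. The thick line
shows the snake order.}
\label{f:snake}
\end{figure}

\subsection{The two words}
Call the pairs $(i,j)\in[n]^2$ \emph{cells}. The \emph{snake order} lists them
row by row, with $j$ increasing in odd rows and decreasing in even rows. We use
the following letters:
\begin{itemize}
\item a \emph{separator} between every two consecutive cells in the snake
order;
\item \emph{tokens} $x_{ij}$, for $0\le i\le n$ and $j\in[n]$;
\item for every cell, a block $A_{ij}$ of length $p-1$ and a block $B_{ij}$ of
length $p^2-p-1$;
\item blocks $D_0,\dots,D_{n-1}$ of length $p-1$. We let $D_n$ be empty.
\end{itemize}
There are $n^2p^2+np-1$ letters in total. The separator between rows $i$ and
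$i+1$ is denoted by~$s_i$, and the other separators are shown as vertical bars.
The set $X_i=\{x_{i1},\dots,x_{in}\}\cup D_i$ is called a \emph{layer}.

To each cell we assign two words,
\[
v_{ij}=A_{ij}\,B_{ij}
\qquad\text{and}\qquad
w_{ij}=\begin{cases}
B_{ij}\;x_{i-1,j}\;x_{ij}\;A_{ij}&\text{if } m_{ij}=1,\\
B_{ij}\;x_{ij}\;x_{i-1,j}\;A_{ij}&\text{if } m_{ij}=0.
\end{cases}
\]
For odd $i\in[n]$, let
\[
V_i\,=\,v_{i1}\mid v_{i2}\mid\cdots\mid v_{in}
\qquad\text{and}\qquad
W_i\,=\,D_i\ \,w_{i1}\mid w_{i2}\mid\cdots\mid w_{in}\ \,D_{i-1}.
\]
For even $i\in[n]$ we use the same formulas, with the cells listed from $(i,n)$
down to $(i,1)$. In particular, $W_i$ always begins with $D_i$ and ends
with~$D_{i-1}$. Finally, let $W_0=D_0\,x_{0n}\cdots x_{01}$ and
$W_{n+1}=x_{nn}\cdots x_{n1}$, and define
\[
\begin{array}{lccccccccccc}
L &=&     &W_1&s_1&V_2&s_2&W_3&\cdots&s_{n-1}&W_n\,,&\\[3pt]
L'&=& W_0 &V_1&s_1&W_2&s_2&V_3&\cdots&s_{n-1}&V_n&W_{n+1}\,.
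\end{array}
\]
The layer $X_i$ is written once in $W_i$ and once, backwards, in~$W_{i+1}$. One
of these words is part of $L$ and the other is part of~$L'$. So every letter
occurs once in $L$ and once in~$L'$. Let $P=P(L,L')$.

\subsection{Cells and rows}
The separators form a chain in~$P$. They cut any linear extension into $n^2$
pieces, which we identify with the cells in the snake order. We can thus say
that an element \emph{lies in} a given cell. It \emph{lies in row}~$i$ if it
lies in a cell of that row or is one of the $n-1$ separators between these
cells.

Given a linear extension, let $Q_{ij}$ be the subposet of $P$ formed by the
elements which lie in the cell $(i,j)$ and belong to none of the blocks~$D_k$.
When the cell is fixed, we abbreviate
\[
A=A_{ij},\qquad B=B_{ij},\qquad t=x_{i-1,j},\qquad u=x_{ij}.
\]
A token in $Q_{ij}$ other than $t$ and $u$ is called \emph{stray}.

\begin{lemma}\label{l:structure}
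For every linear extension of $P$, the following hold.
\begin{enumerate}
\item[(a)] Only letters of $W_i$ lie in row~$i$. Each of the chains $D_{i-1}$
and $D_i$ is incomparable to all other letters of~$W_i$.
\item[(b)] The poset $Q_{ij}$ consists of the chains $A$ and $B$ and some
tokens. Apart from the order on these two chains, its relations are
\[
t\prec A,\qquad B\prec u,\qquad\text{and}\qquad t\prec u\ \text{ if }\ m_{ij}=1,
\]
whenever the tokens involved are present. In particular, stray tokens are
isolated.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:cell}
If $Q_{ij}$ has no stray tokens, then
\[
e(Q_{ij})\,\equiv\,\begin{cases}
0&\text{if it contains neither $t$ nor $u$,}\\
1&\text{if it contains $u$ but not $t$,}\\
-1&\text{if it contains $t$ but not $u$,}\\
-m_{ij}&\text{if it contains both.}
\end{cases}
\]
If $Q_{ij}$ has a stray token, then $e(Q_{ij})\equiv0$ unless it contains both
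$t$ and~$u$.
\end{lemma}

\begin{lemma}\label{l:row}
Let $R$ be any finite poset and let $0\le d<p$. If $d=0$ and $p$ divides $|R|$,
then $e(R+C_d+C_{p-1})\equiv e(R)$. In all other cases,
$e(R+C_d+C_{p-1})\equiv0$.
\end{lemma}

We postpone the three proofs to Section~\ref{s:lemmas}.

\subsection{Proof of Main Lemma~\ref{l:main}}
Call two linear extensions of $P$ \emph{equivalent} if every token lies in the
same cell in both, and every element of every $D_k$ lies in the same row in
both. An equivalence class $K$ determines the posets~$Q_{ij}$. It also
determines the number $d_i$ of elements of $D_i$ which lie in row~$i$, where
$d_0=0$. The remaining elements of $D_i$ lie in row $i+1$.

Let $R_i$ be the linear sum of the $n$ posets $Q_{ij}$ in row~$i$ and the $n-1$
separators between them, in the snake order. Then $e(R_i)=\prod_j e(Q_{ij})$.
If $k_i$ tokens lie in row~$i$, then
\begin{equation}\label{eq:size}
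|R_i|\,=\,n(p^2-2)+(n-1)+k_i\,\equiv\,k_i-(n+1).
\end{equation}
All members of $K$ arise from any one member by reordering the rows
independently. By Lemma~\ref{l:structure}(a), the permitted orders of row $i$
are the shuffles of a linear extension of $R_i$ with the parts of $D_i$ and
$D_{i-1}$ which lie in this row. Therefore,
\begin{equation}\label{eq:class}
|K|\,=\,\prod_{i=1}^n\,e\bigl(R_i+C_{d_i}+C_{p-1-d_{i-1}}\bigr).
\end{equation}

\smallskip
\noindent\textbf{\textit{Step 1: the classes which can contribute.}}
Suppose $|K|\not\equiv0$. Starting from $d_0=0$, apply Lemma~\ref{l:row} to the
factors of~\eqref{eq:class} one after another. For every $i\in[n]$ we find that
$d_i=0$, that $p$ divides $|R_i|$, and that $e(R_i)\not\equiv0$.

By Lemma~\ref{l:cell}, every cell contains a token, so $k_i\ge n$. Since
$k_i\equiv n+1$ by~\eqref{eq:size}, we have $k_i\ge n+1$. There are only
$n(n+1)$ tokens, so $k_i=n+1$ for all~$i$. Thus in every row one cell contains
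two tokens and the other cells contain one each. No token is stray, since by
Lemma~\ref{l:cell} this would require three tokens in one cell.

It follows that the $n+1$ tokens $x_{0j},\dots,x_{nj}$ are exactly the tokens
in the $n$ cells of column~$j$. So this column has a unique cell $(\pi(j),j)$
with two tokens. Every row also has a unique such cell, and hence $\pi\in S_n$.
Moving up and down the column from $(\pi(j),j)$, we see that the position of
every token is forced:
\begin{equation}\label{eq:place}
x_{ij}\ \text{ lies in }\
\begin{cases}(i+1,j)&\text{if } i<\pi(j),\\ (i,j)&\text{if } i\ge\pi(j),\end{cases}
\qquad\text{and all of $D_{i}$ lies in row $i+1$.}
\end{equation}

\smallskip
\noindent\textbf{\textit{Step 2: every permutation occurs.}}
Fix $\pi\in S_n$. In the word $W_1\,s_1\,W_2\,s_2\cdots s_{n-1}\,W_n$, the
letters of $X_1,\dots,X_{n-1}$ occur twice and all other letters occur once. Of
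each repeated letter, keep the copy prescribed by~\eqref{eq:place}. We claim
that the result is a linear extension of~$P$.

Each row is a subword of $L$ or $L'$, so no relation within a row is violated.
An element outside $X_i\cup\{s_i\}$ is on the same side of $s_i$ in $L$,
in~$L'$, and in our word. So it is comparable to~$s_i$ and is placed on the
correct side of it. Now a violated relation $z\prec z'$ would have $z'$ before
some $s_i$ and $z$ after it. Neither $z'\prec s_i$ nor $s_i\prec z$ is
possible, as transitivity would put the other element on the wrong side
of~$s_i$. (Here we use that elements of $X_i$ are incomparable to~$s_i$, being
written in $W_i$ and in~$W_{i+1}$.) Hence $z,z'\in X_i$, and $z'$ is a token.
But $W_i$ and $W_{i+1}$ list $X_i$ in opposite orders, so a token is
incomparable to the rest of its layer. This proves the claim, and shows
that~\eqref{eq:place} defines a class~$K_\pi$.

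\smallskip
\noindent\textbf{\textit{Step 3: the contribution of $K_\pi$.}}
In this class $d_i=0$ and $k_i=n+1$ for all $i\in[n]$. By~\eqref{eq:size},
\eqref{eq:class} and Lemma~\ref{l:row}, we have
$|K_\pi|\equiv\prod_{i,j}e(Q_{ij})$. The tokens in $Q_{ij}$ are $t$ alone if
$i<\pi(j)$, both $t$ and $u$ if $i=\pi(j)$, and $u$ alone if $i>\pi(j)$. By
Lemma~\ref{l:cell}, column $j$ contributes the factor
$(-1)^{\pi(j)}m_{\pi(j),j}$. We conclude:
\[
e(P)\,\equiv\,\sum_{\pi\in S_n}|K_\pi|
\,\equiv\,\sum_{\pi\in S_n}\,\prod_{j=1}^n(-1)^{\pi(j)}\,m_{\pi(j),j}
\,=\,(-1)^{n(n+1)/2}\,\per(M),
\]
as required. \qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l:structure}}
Consider a letter which is not a separator and is not in~$W_i$. It is written
either before $s_{i-1}$ in both $L$ and~$L'$, or after $s_i$ in both. So it
cannot lie in row~$i$.

One of $L,L'$ contains $W_i$, and the other contains $W_{i-1}$, $V_i$,
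$W_{i+1}$ in this order. Regard $X_{i-1}$ and $X_i$ as subwords of~$W_i$. Then
the order of $P$ on the letters of $W_i$ is given by the two words
\begin{equation}\label{eq:local}
W_i\qquad\text{and}\qquad \overline{X_{i-1}}\ \,V_i\ \,\overline{X_i}\,.
\end{equation}
The block $D_i$ begins the first word and ends the second, while $D_{i-1}$ ends
the first and begins the second. This proves~(a).

For~(b), note that $A_{ij}$ and $B_{ij}$ are written between the same
separators in $L$ and~$L'$, so they always lie in the cell $(i,j)$. The
remaining elements of $Q_{ij}$ are therefore tokens of $X_{i-1}\cup X_i$.
By~\eqref{eq:local}, a token of $X_{i-1}$ is below every separator which
follows it in~$W_i$. So the stray tokens from $X_{i-1}$ are written after
$w_{ij}$ in~$W_i$, where they form a subword~$Y$. Similarly, a token of $X_i$
is above every separator which precedes it in~$W_i$, so the stray tokens from
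$X_i$ form a subword $Z$ before~$w_{ij}$. Thus $Q_{ij}$ is given by the two
words
\[
Z\ \,w_{ij}\ \,Y\qquad\text{and}\qquad
\overline{Y}\ \,t\,A\,B\,u\ \,\overline{Z},
\]
with $t$ and $u$ deleted when absent. Here $w_{ij}=B\,t\,u\,A$ if $m_{ij}=1$,
and $w_{ij}=B\,u\,t\,A$ if $m_{ij}=0$. Comparing the two words gives~(b). \qed

\subsection{Proof of Lemma~\ref{l:cell}}
Suppose first that there are no stray tokens. By Lemma~\ref{l:structure}(b), we
are counting shuffles of one of the chains $A$, $tA$ with one of the chains
$B$,~$Bu$. The relation $t\prec u$, when it holds, excludes the single shuffle
$B\,u\,t\,A$. Let $c=\binom{p^2-1}{p-1}$. In the four cases, $e(Q_{ij})$ is
equal to
\[
\binom{p^2-2}{p-1},\qquad c,\qquad \binom{p^2-1}{p}=(p-1)\,c,\qquad
\binom{p^2}{p}-m_{ij}=p\,c-m_{ij},
\]
respectively. By~\eqref{eq:binom}, the first number is divisible by~$p$ and
$c\equiv1$. This gives the four residues.

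Now suppose there are stray tokens, and let $Q$ be the rest of~$Q_{ij}$. Stray
tokens are isolated, so by~\eqref{eq:sum} the number $e(Q_{ij})$ is a multiple
of $(|Q|+1)\,e(Q)$. If $Q$ contains neither $t$ nor~$u$, then $e(Q)\equiv0$. If
it contains exactly one of them, then $|Q|+1=p^2$. \qed

\subsection{Proof of Lemma~\ref{l:row}}
By~\eqref{eq:sum}, the number in question is a multiple of
$e(C_d+C_{p-1})=\binom{d+p-1}{p-1}$, and for $d=0$ it is equal to
$\binom{|R|+p-1}{p-1}\,e(R)$. Apply~\eqref{eq:binom} to these two binomial
coefficients. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
To simulate a circuit in dimension two, one needs a gate which lets two wires
cross. In our construction the rows of $M$ cross its columns with no such gate,
because the two kinds of constraints are enforced differently. The constraint
on a column is passed from cell to cell by the tokens. The constraint on a row
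concerns only the number of elements in it, and one parallel chain can test
this number.

\subsection{}
The Main Lemma holds for all primes, however large $n$ is. So for every
fixed~$p$, computing the permanent modulo~$p$ reduces to \DLE\ modulo~$p$. For
odd~$p$, Valiant's reduction~\cite{Val} shows that the former problem is as
hard as counting satisfying assignments modulo~$p$. This includes the primes
$3$, $5$ and~$7$, which are left open in~\cite[\S8.3]{DP1}. For $p=2$ we get no
hardness, since the permanent is then congruent to the determinant.

\end{document}
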